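\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Positive $p$-Energies of Connected Graphs]{Path-Minimality for Positive $p$-Energies of All Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cE_p^+(G)$ be the sum of the $p$th powers of the positive adjacency
eigenvalues of a graph $G$. We prove the conjecture of Tang, Liu and Wang that
$$
        \cE_p^+(G)\ge \cE_p^+(P_n)
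$$
for every connected graph $G$ on $n$ vertices and every real $p\ge2$, where
$P_n$ is the path. For $p>2$, the path is the only extremal graph. For
general connected graphs, the inequality was previously known at $p=2$, at
$p=4$, and at odd integers. We deduce it from the stronger comparison
$$
        \cE_p^+(G)-\cE_p^+(P_n)\ge \cE_2^+(G)-(n-1)\qquad(p>2),
$$
whose right-hand side is non-negative by the square-energy theorem of Liu, Tang
and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

All graphs considered here are finite and simple. If \(G\) has \(n\) vertices,
we list the eigenvalues of its adjacency matrix \(A(G)\) as
\[
        \lambda_1(G)\ge\lambda_2(G)\ge\cdots\ge\lambda_n(G).
\]
The path and the cycle on \(n\) vertices are denoted by \(P_n\) and \(C_n\), and
\(x_+\) stands for \(\max\{x,0\}\). For \(p>0\), the \emph{\(p\)-energy} and the
\emph{positive \(p\)-energy} of \(G\) are
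\[
        \cE_p(G):=\sum_{i=1}^n|\lambda_i(G)|^p,
        \qquad
        \cE_p^+(G):=\sum_{\lambda_i(G)>0}\lambda_i(G)^p .
\]
Liu and Tang~\cite{LiuTangCore} showed that \(P_n\) minimizes \(\cE_p\) among
connected graphs of order \(n\) whenever \(p\ge2\). Tang, Liu and
Wang~\cite{TangLiuWang} had conjectured the same for \(\cE_p^+\). Liu and
Tang~\cite{LiuTangApp} confirmed the conjecture for bipartite graphs, for line
graphs, for odd integers \(p\ge3\), and for \(p=4\). Liu, Tang and
Zhang~\cite{LiuTangZhang} then proved the case \(p=2\), and recorded the general
statement as open.

Our first result, Theorem~\ref{thm:main}, settles the conjecture. For every
connected graph \(G\) on \(n\) vertices and every real \(p\ge2\), we prove
\[
        \cE_p^+(G)\ge\cE_p^+(P_n),
\]
and for \(p>2\) equality forces \(G\cong P_n\). The range of exponents cannot be
extended, since for \(0<p<2\) and \(n\ge4\) the star has smaller positive
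\(p\)-energy than the path.

The second result, Theorem~\ref{thm:excess}, is a quantitative form of the
first. The excess of \(G\) over the path at any exponent \(p>2\) is at least its
excess at the exponent \(2\):
\[
        \cE_p^+(G)-\cE_p^+(P_n)\ge\cE_2^+(G)-(n-1).
\]
Letting \(p\) tend to \(2\) shows that the path also minimizes
\(\sum_{\lambda_i>0}\lambda_i^2\log\lambda_i\).

The proof follows the vertex-deletion scheme of Liu and
Tang~\cite{LiuTangCore,LiuTangApp}, in which the energy carried by one vertex is
compared with the cost of joining several paths into one. For \(p<3\), their
lower bound on the energy carried by a vertex is not available. We therefore
apply the scheme to \(\cE_p^+-\cE_2^+\), and leave the term \(\cE_2^+\) to the
theorem of Liu, Tang and Zhang. Counting closed walks gives a good enough bound
for the difference at a vertex on a cycle, provided that the spectral radius is
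small. When the spectral radius is large, we delete a suitable vertex of large
degree instead, and carry an additional surplus through the induction.

Section~\ref{sec:inputs} states the two known theorems that we use and sets up
the spectral-shift notation. Section~\ref{sec:main} treats the ranges
\(2<p\le4\) and \(p>4\) in turn, and then draws some consequences.
Appendix~\ref{app:scalar} lists the few numerical values that occur in the
proofs.

\section{Preliminaries and known comparison results}
\label{sec:inputs}

We rely on the following two theorems. The first is needed only for trees.

\begin{theorem}[Liu and Tang {\cite[Theorem~1.3]{LiuTangCore}}]\label{thm:total}
If \(G\) is a connected graph on \(n\) vertices and \(p>2\), then
\(\cE_p(G)\ge\cE_p(P_n)\), with equality exactly when \(G\cong P_n\).
\end{theorem}

\begin{theorem}[Liu, Tang and Zhang {\cite[Theorem~1.2]{LiuTangZhang}}]\label{thm:square}
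If \(G\) is a connected graph on \(n\) vertices, then \(\cE_2^+(G)\ge n-1\).
\end{theorem}

Let \(v\) be a vertex of degree \(d=d(v)\ge1\) in a graph \(G\) of order \(n\).
Write \(\lambda_i=\lambda_i(G)\) and \(\nu_i=\lambda_i(G-v)\), so that
\(\lambda_i\ge\nu_i\ge\lambda_{i+1}\) by interlacing. The \emph{spectral-shift
sets} of \(v\) are
\[
        E^+:=\bigcup_{i=1}^{n-1}\bigl[(\nu_i)_+,(\lambda_i)_+\bigr],
        \qquad
        E^-:=\bigcup_{i=1}^{n-1}\bigl[(-\nu_i)_+,(-\lambda_{i+1})_+\bigr].
\]
In each union the intervals meet only at endpoints, and both sets lie in
\([0,\lambda_1]\) by the Perron--Frobenius theorem. Since
\(\lambda_n\le0\le\lambda_1\), every continuously differentiable function \(f\)
with \(f(0)=0\) satisfies
\begin{equation}\label{eq:shift}
        \tr f(A(G))-\tr f(A(G-v))
        =\int_{E^+}f'(y)\,dy-\int_{E^-}f'(-y)\,dy .
\end{equation}
In particular,
\[
        \cE_p^+(G)-\cE_p^+(G-v)=\int_{E^+}py^{p-1}\,dy\qquad(p\ge2).
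\]

Put \(w_k:=\tr A(G)^k-\tr A(G-v)^k\). This is the number of closed walks of
length \(k\) that visit \(v\), so \(w_k\ge0\). Hence \eqref{eq:shift} shows that
every polynomial \(Q(y)=\sum_{k\ge1}c_ky^{k-1}\) with non-negative coefficients
satisfies
\begin{equation}\label{eq:moment}
        \int_{E^+}Q(y)\,dy
        \ge\sum_{k\text{ even}}\frac{c_kw_k}{k}+\int_{E^-}Q(-y)\,dy .
\end{equation}
We pass from polynomials to other functions by the following standard
single-crossing principle.

\begin{lemma}\label{lem:crossing}
Let \(E\subset[0,\infty)\) be a finite union of bounded intervals, let \(r>0\),
and let \(f,g\) be continuous on \([0,\infty)\). Suppose that, for some constant
\(\theta\), we have \(g\le\theta f\) on \([0,r]\) and \(g\ge\theta f\) on
\(E\setminus[0,r]\). Then
\[
        \int_Eg-\int_0^rg\ge\theta\left(\int_Ef-\int_0^rf\right).
\]
\end{lemma}

\begin{proof}
The function \((\mathbf 1_E-\mathbf 1_{[0,r]})(g-\theta f)\) is non-negative.
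\end{proof}

If \(f>0\) and \(g/f\) is nondecreasing on \((0,\infty)\), the lemma applies with
\(\theta=g(r)/f(r)\). We next collect the walk counts that will be inserted into
\eqref{eq:moment}. The estimate for an end vertex of a path is taken
from~\cite[Lemma~6.3]{LiuTangCore}.

\begin{lemma}\label{lem:walks}
Let \(j\ge1\) be an integer.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have \(w_2=2d\) and \(w_4\ge2d^2+4\sum_{u\sim v}(d(u)-1)\), with
equality if \(G\) has no \(4\)-cycle.
\item If \(v\) lies on a cycle, then \(w_4\ge2d^2+8\) and \(w_{2j}\ge4^j\).
\item If \(G\) is a path, then \(w_{2j}\le4^j\). If moreover \(v\) is an end
vertex, then \(w_{2j}\le\binom{2j}{j}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \(\tr A(G)^2=2|E(G)|\) and
\[
        \tr A(G)^4=2|E(G)|+4\sum_u\binom{d(u)}2+8\cdot\#\{4\text{-cycles of }G\}.
\]
It implies the first assertion of (b). For \(G=C_\ell\), the spectra of \(C_\ell\)
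and \(P_{\ell-1}\) give
\[
        w_{2j}
        =4^j+\frac12\sum_{k=0}^{2\ell-1}(-1)^k
          \left(2\cos\frac{k\pi}{\ell}\right)^{2j}
        =4^j+\ell\,\bigl(A(C_{2\ell})^{2j}\bigr)_{0,\ell},
\]
where \(0\) and \(\ell\) are antipodal vertices of \(C_{2\ell}\). The last term is
non-negative, and it vanishes for \(\ell>2j\). Passing to a subgraph containing
\(v\) cannot increase \(w_{2j}\), and every path is a subgraph of all sufficiently
long cycles. This proves both bounds involving \(4^j\). Finally, a closed walk
that visits the left end of a path is determined by its sequence of \(j\) left
steps and \(j\) right steps.
\end{proof}

For a connected graph \(G\) with at least two vertices, let \(q(v)\) be the number
of components of \(G-v\). Then \(q(v)\le d(v)-1\) if \(v\) lies on a cycle, and
\(q(v)=d(v)\) otherwise. The next lemma will locate a vertex to delete when the
spectral radius is large. It uses geometric weights, as in the classical bound
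for the spectral radius of a tree.

\begin{lemma}\label{lem:radius}
Every connected graph \(G\) with at least two vertices has a vertex \(v\) such
that
\[
        2d(v)-q(v)\ge2\lambda_1(G)-3 .
\]
\end{lemma}

\begin{proof}
Fix a vertex \(o\). Each block \(B\) of \(G\), bridges included, has a unique
vertex \(o_B\) closest to \(o\). Each \(v\ne o\) belongs to exactly one block
\(B(v)\) with \(v\ne o_{B(v)}\). Define a positive vector \(x\) by \(x_o=1\) and
\(x_v=\frac12x_{o_{B(v)}}\).

Let \(v\ne o\), and suppose that \(v\) has \(e\) neighbors outside \(B(v)\). Since
\(v\) lies in \(q(v)\) blocks, \(e\ge q(v)-1\). These neighbors have weight
\(x_v/2\). The neighbors in \(B(v)\) have weight \(x_v\), except possibly
\(o_{B(v)}\), which has weight \(2x_v\). Hence
\[
        \frac{(A(G)x)_v}{x_v}
        \le d(v)-e+1+\frac e2
        \le d(v)-\frac{q(v)}2+\frac32 .
\]
At \(v=o\) the ratio equals \(d(o)/2\), which obeys the same bound. The largest of
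these ratios is at least \(\lambda_1(G)\); see~\cite[Section~8.1]{HornJohnson}.
\end{proof}

\section{Path-minimality for positive \texorpdfstring{$p$}{p}-energies}
\label{sec:main}

We begin with the statements and the deletion identity on which the induction
rests. The second subsection, on the range \(2<p\le4\), is the main part of the
argument. The third handles \(p>4\), and the last contains the consequences.

\subsection{The conjecture and the deletion identity}

Elphick, Farber, Goldberg and Wocjan~\cite{EFGW} conjectured that, in a connected
graph of order \(n\), the squares of the positive eigenvalues and the squares of
the negative eigenvalues each sum to at least \(n-1\). Tang, Liu and Wang
proposed the following extension of the positive half to larger exponents.

\begin{conjecture}[{\cite[Conjecture~4.6]{TangLiuWang}}]\label{conj}
For every real \(p\ge2\), every connected graph \(G\) on \(n\) vertices satisfies
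\(\cE_p^+(G)\ge\cE_p^+(P_n)\).
\end{conjecture}

Lower bounds of linear order were found by Akbari, Kumar, Mohar and
Pragada~\cite{AKMP} for \(p\ge4\), and by Chen, Wang and Zhang~\cite{CWZ} for
\(p=3\). The sharp bound is due to Liu and Tang for bipartite graphs, for odd
integers \(p\ge3\), for \(p=4\), and for line
graphs~\cite[Theorems~3.2, 3.3, 3.6 and~3.18]{LiuTangApp}. The case \(p=2\) is
Theorem~\ref{thm:square}, whose equality case was determined by Hu, Liu and
Wang~\cite{HuLiuWang}. Theorem~\ref{thm:square} also yields
\(\cE_p^+(G)\ge n-1\) for \(p>2\)~\cite[Corollary~4.4]{LiuTangZhang}, which is
weaker than the conjectured bound. One cannot reduce the conjecture to trees by
deleting arbitrary edges, because adding an edge can decrease \(\cE_p^+\) for
every \(p\ge1\)~\cite{TangLiuWang,Afrasyab}.

We prove the conjecture in full.

\begin{theorem}\label{thm:main}
Let \(G\) be a connected graph on \(n\) vertices, and let \(p\ge2\) be real. Then
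\[
        \cE_p^+(G)\ge\cE_p^+(P_n).
\]
For \(p>2\), equality holds if and only if \(G\cong P_n\).
\end{theorem}

Since \(\cE_2^+(P_n)=n-1\), this is an immediate consequence of
Theorem~\ref{thm:square} and the following comparison.

\begin{theorem}\label{thm:excess}
Let \(G\) be a connected graph on \(n\) vertices, and let \(p>2\) be real. Then
\[
        \cE_p^+(G)-\cE_p^+(P_n)\ge\cE_2^+(G)-(n-1),
\]
with equality if and only if \(G\cong P_n\).
\end{theorem}

Fix \(p>2\) from now on, and put
\[
        \pi_m:=\cE_p^+(P_m),
        \qquad
        \psi(y):=py^{p-2}-2 .
\]
The \emph{surplus} of a connected graph \(G\) on \(n\) vertices is
\[
        \sigma(G):=\cE_p^+(G)-\cE_2^+(G)-\bigl(\pi_n-(n-1)\bigr).
\]
We have \(\sigma(P_n)=0\), and we must show that \(\sigma(G)>0\) for all other
connected graphs. A tree has symmetric spectrum and \(\cE_2^+=n-1\), so
Theorem~\ref{thm:total} gives
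\begin{equation}\label{eq:trees}
        \sigma(T)>0\qquad\text{for every tree \(T\) that is not a path.}
\end{equation}

Let \(n\ge2\), let \(v\) be a vertex of \(G\), and let \(G_1,\ldots,G_q\) be the
components of \(G-v\), of orders \(n_1,\ldots,n_q\). Define the \emph{gain} and
the \emph{path deficit} of \(v\) by
\[
        \Gamma(v):=\int_{E^+}y\psi(y)\,dy,
        \qquad
        D(v):=\pi_n-\sum_{i=1}^q\pi_{n_i}-q .
\]
By \eqref{eq:shift}, the gain is the increase of \(\cE_p^+-\cE_2^+\) from \(G-v\)
to \(G\). As \(n-1-\sum_i(n_i-1)=q\), we obtain the deletion identity
\begin{equation}\label{eq:deletion}
        \sigma(G)=\sum_{i=1}^q\sigma(G_i)+\Gamma(v)-D(v).
\end{equation}
We shall often use that \(\int_0^ry\psi(y)\,dy=r^p-r^2\).

\subsection{The range \texorpdfstring{$2<p\le4$}{2<p<=4}}

In this subsection we set
\[
        \gamma:=\frac12\psi(\sqrt3)=\frac p2\,3^{p/2-1}-1>0 .
\]
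We first bound the path deficit. The Mellin representation is the one used
in~\cite{LiuTangCore}. The bound obtained there corresponds to
\(D(v)\le(q+1)^{p/2}-q\), whereas we need one that is linear in \(q\) and tends to
\(0\) as \(p\to2\).

\begin{lemma}\label{lem:deficit-low}
Let \(2<p\le4\). Then
\[
        D(v)\le
        \begin{cases}
        2^{p/2}-2,&q=1,\\
        3^{p/2}-3+(q-2)\gamma,&q\ge2.
        \end{cases}
\]
In particular, \(D(v)\le3^{p/2}-3+(q-2)_+\gamma\) for every \(q\ge1\).
\end{lemma}

\begin{proof}
By continuity we may assume that \(p<4\). Put \(\omega(z)=z-\log(1+z)\). A change
of scale shows that
\begin{equation}\label{eq:mellin}
        \mu^{p/2}=C\int_0^\infty\omega(\mu x)\,x^{-p/2-1}\,dx\qquad(\mu\ge0),
\end{equation}
where \(C>0\) depends only on \(p\). Let \(h_m(x)=\prod(1+x\lambda^2)\), the
product being over the positive eigenvalues \(\lambda\) of \(P_m\). Then
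\begin{equation}\label{eq:deficit-integral}
        D(v)+q=C\int_0^\infty\bigl(qx+\log\rho(x)\bigr)x^{-p/2-1}\,dx,
        \qquad
        \rho:=\frac{h_{n_1}\cdots h_{n_q}}{h_n}.
\end{equation}

We have \(h_0=h_1=1\) and \(h_m=h_{m-1}+xh_{m-2}\). Writing \(x=u/(1-u)^2\) with
\(0<u<1\) and solving the recurrence, we find
\[
        h_m=\frac{1-(-u)^{m+1}}{(1+u)(1-u)^m},
        \qquad
        \rho=\frac{1-u}{(1+u)^{q-1}}\cdot
        \frac{\prod_i\bigl(1-(-u)^{n_i+1}\bigr)}{1-(-u)^{n+1}} .
\]
Each factor of the last product is at most \(1+u^3\). If some \(n_i\) is odd, the
corresponding factor is at most the denominator \(1-(-u)^{n+1}\). If all \(n_i\)
are even, then \(n+1\) is even and at least \(2q+2\). In both cases,
\[
        \rho\le\frac{1-u}{(1+u)^{q-1}}\cdot\frac{(1+u^3)^q}{1-u^{2q+2}} .
\]

For \(q=1\) the right-hand side is \(h_2/h_3=(1+x)/(1+2x)\). Thus
\(x+\log\rho\le\omega(2x)-\omega(x)\), and \(D(v)+1\le2^{p/2}-1\).

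For \(q\ge2\), we use \(1-u^{2q+2}\ge1-u^6\) to get
\[
        \rho\le\frac{h_2^2}{h_5}\left(\frac{1+u^3}{1+u}\right)^{q-2}
        =\frac{1+x}{1+3x}\bigl((1+x)(1-u)^2\bigr)^{q-2}.
\]
Moreover, \((1+2x)^2(1+4x)=(1-u^4)^2(1-u)^{-8}\le(1-u)^{-8}\). Therefore
\[
        qx+\log\rho\le\omega(3x)-\omega(x)
        +(q-2)\left(\tfrac12\omega(2x)+\tfrac14\omega(4x)-\omega(x)\right).
\]
With \(t=p/2-1\), equations \eqref{eq:mellin} and \eqref{eq:deficit-integral} give
\[
        D(v)+q\le3^{p/2}-1+(q-2)(2^t+4^t-1).
\]
It remains to show that \(2^t+4^t-1\le(1+t)3^t=1+\gamma\) for \(0\le t\le1\). The
function \(f(t)=(2/3)^t+(4/3)^t-3^{-t}\) has \(f(0)=1\) and
\(f'(0)=\log(8/3)<1\), and on \([0,1]\) it satisfies
\begin{equation}\label{eq:concave}
        f''(t)\le\log^2\tfrac32+\tfrac43\log^2\tfrac43-\tfrac13\log^23<0 .
\end{equation}
Hence \(f(t)\le1+t\), as required.
\end{proof}

We turn to the gain, and first remove its dependence on \(p\). Define
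\[
        \kappa(y):=(1+2\log y)_+,
        \qquad
        \phi(x):=\int_0^{x_+}y\kappa(y)\,dy,
\]
with \(\kappa(0)=0\). The function \(\phi\) is convex on \(\mathbb R\), and
\(\phi(x)=x^2\log x+\frac1{2e}\) for \(x\ge e^{-1/2}\). Put
\[
        \Phi_G(v):=\tr\phi(A(G))-\tr\phi(A(G-v))=\int_{E^+}y\kappa(y)\,dy .
\]

\begin{lemma}\label{lem:transfer}
For every \(r\ge1\),
\[
        \Gamma(v)\ge r^p-r^2+\frac{\psi(r)}{\kappa(r)}\bigl(\Phi_G(v)-\phi(r)\bigr).
\]
\end{lemma}

\begin{proof}
In the variable \(z=1+2\log y\), the function \(\psi=pe^{(p-2)(z-1)/2}-2\) is
increasing and convex, and its value at \(z=0\) is \(pe^{1-p/2}-2\le0\). Hence
\(\psi\le0\) for \(z\le0\), and \(\psi/z\) is nondecreasing for \(z>0\). So
Lemma~\ref{lem:crossing} applies to \(f=y\kappa(y)\) and \(g=y\psi(y)\), with
\(\theta=\psi(r)/\kappa(r)>0\).
\end{proof}

The next lemma contains the two local estimates used in the induction. Both come
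from comparing \(y\kappa(y)\) with a quadratic polynomial.

\begin{lemma}\label{lem:log-gain}
Let \(v\) be a vertex of degree \(d\ge1\) in a graph \(G\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(\lambda_1(G)\le11/2\) and \(v\) lies on a cycle, then
\[
        \Phi_G(v)>\phi(r)+\tfrac12\kappa(r)(d-r^2)
        \qquad\text{for }r=\sqrt2\text{ and }r=\sqrt3 .
\]
\item In all cases,
\[
        \Phi_G(v)\ge1.43\,d\,\min\left\{1,\frac{12}{\lambda_1(G)}\right\}-3.65 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(0\le a\le b\) and \(1\le r<R\). Put \(Q(y)=\theta(y+a)(y+b)\), where
\(\theta>0\) is chosen so that \(Q(r)=r\kappa(r)\). Since
\(\int_{E^-}(y-a)(y-b)\,dy\ge-(b-a)^3/6\), inequality \eqref{eq:moment} gives
\begin{equation}\label{eq:quadratic}
        \int_{E^+}Q\ge\theta\left((a+b)d-\frac{(b-a)^3}6\right).
\end{equation}
The function \(1+2\log y-Q(y)/y\) is strictly concave on \((0,\infty)\) and
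vanishes at \(r\). Consequently, if
\begin{equation}\label{eq:endpoint}
        Q(R)<R\kappa(R),
\end{equation}
then
\begin{equation}\label{eq:signs}
        y\kappa(y)<Q(y)\quad(0<y<r),
        \qquad
        y\kappa(y)>Q(y)\quad(r<y\le R).
\end{equation}

For (a), take \(a=0\), \(b=r\) and \(R=11/2\), so that \(\theta=\kappa(r)/(2r)\).
Condition \eqref{eq:endpoint} holds for both values of \(r\), by
\eqref{eq:num-a}. As \(E^+\subset[0,R]\), Lemma~\ref{lem:crossing} and
\eqref{eq:quadratic} yield
\[
        \Phi_G(v)-\phi(r)
        \ge\theta\left(rd-\frac{r^3}6-\frac{5r^3}6\right)
        =\tfrac12\kappa(r)(d-r^2).
\]
Suppose that equality holds. Up to null sets, \(E^+=[0,r]\) by \eqref{eq:signs},
and \(E^-=[0,r]\) by equality in \eqref{eq:quadratic}. Then \(w_2=2r^2\) and
\(w_4=2r^4\), so \(w_4=2d^2\). This contradicts Lemma~\ref{lem:walks}(b).

For (b), take \(a=1\), \(b=3\), \(r=12/5\) and \(R=12\). Condition
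\eqref{eq:endpoint} holds by \eqref{eq:num-b}. Write \(\lambda=\lambda_1(G)\) and
\(t=\min\{1,12/\lambda\}\). We claim that \(y\kappa(y)\ge tQ(y)\) for
\(r\le y\le\lambda\). For \(\lambda\le12\) this is \eqref{eq:signs}. For
\(\lambda>12\), the concave function \(1+2\log y-tQ(y)/y\) is positive at \(r\).
It is also positive at \(\lambda\), because \(Q(y)/y^2\) is decreasing and so
\[
        \frac{tQ(\lambda)}{\lambda}
        =\frac{12\,Q(\lambda)}{\lambda^2}
        \le\frac{Q(12)}{12}<\kappa(12)<\kappa(\lambda).
\]
This proves the claim. On \([0,r]\) we have
\((tQ-y\kappa)_+\le Q-y\kappa\). Hence, by \eqref{eq:quadratic},
\[
\begin{aligned}
        \Phi_G(v)
        &\ge t\int_{E^+}Q-\int_0^r\bigl(Q(y)-y\kappa(y)\bigr)\,dy\\
        &\ge4\theta td-\left(\frac{4\theta}3+\int_0^rQ-\phi(r)\right).
\end{aligned}
\]
By \eqref{eq:num-c}, we have \(4\theta>1.43\), and the expression in parentheses
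is less than \(3.65\).
\end{proof}

We can now prove Theorem~\ref{thm:excess} in this range. The second assertion
below is needed for the induction: a component of \(G-v\) with large spectral
radius may contribute little to the gain of \(v\), so its own surplus has to
cover its share \(\gamma\) of the path deficit.

\begin{proposition}\label{prop:low}
Let \(2<p\le4\), and let \(G\) be a connected graph that is not a path. Then
\(\sigma(G)>0\). If \(\lambda_1(G)>7\), then \(\sigma(G)>\gamma\).
\end{proposition}

\begin{proof}
We use induction on the order of \(G\). Thus, for any vertex \(v\), every
component \(G_i\) of \(G-v\) satisfies \(\sigma(G_i)\ge0\), and
\(\sigma(G_i)>\gamma\) if \(\lambda_1(G_i)>7\). Write \(d=d(v)\), \(q=q(v)\) and
\(\lambda=\lambda_1(G)\).

Since \(\phi(\sqrt3)<1.84\) and \(\kappa(\sqrt3)/2<1.05\),
Lemma~\ref{lem:transfer} with \(r=\sqrt3\) shows that, for \(m\ge0\), the
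inequality
\begin{equation}\label{eq:criterion}
        \Phi_G(v)\ge1.84+1.05\,m
\end{equation}
implies \(\Gamma(v)>3^{p/2}-3+m\gamma\). By Lemma~\ref{lem:deficit-low} and
\eqref{eq:deletion}, it therefore implies
\begin{equation}\label{eq:consequence}
        \sigma(G)>\sum_{i=1}^q\sigma(G_i)+\bigl(m-(q-2)_+\bigr)\gamma .
\end{equation}

\medskip\noindent\emph{Case 1: \(\lambda\le11/2\).}
If \(G\) is a tree, we are done by \eqref{eq:trees}. Otherwise choose \(v\) on a
cycle, so that \(d\ge q+1\). Lemmas~\ref{lem:transfer} and~\ref{lem:log-gain}(a)
give
\[
        \Gamma(v)>r^p-r^2+\tfrac12\psi(r)(d-r^2)
        \qquad(r=\sqrt2,\sqrt3).
\]
Take \(r=\sqrt2\) if \(q=1\), and \(r=\sqrt3\) if \(q\ge2\). In both cases
Lemma~\ref{lem:deficit-low} shows that \(\Gamma(v)>D(v)\), and
\eqref{eq:deletion} gives \(\sigma(G)>0\).

\medskip\noindent\emph{Case 2: \(11/2<\lambda\le12\).}
Choose \(v\) as in Lemma~\ref{lem:radius}. The integer \(2d-q\) is at least \(9\),
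and it is at least \(12\) if \(\lambda>7\). Lemma~\ref{lem:log-gain}(b) gives
\(\Phi_G(v)\ge1.43d-3.65\). If \(q=1\), then \(d\ge5\) and \(\Phi_G(v)\ge3.5\), so
\eqref{eq:criterion} holds with \(m=1\). If \(q\ge2\), we use \(d\ge q\) to write
\[
        \Phi_G(v)\ge1.05(q-2)+0.38(2d-q)-1.55 .
\]
Here \(0.38\cdot9-1.55=1.87\) and \(0.38\cdot12-1.55=3.01\). Thus
\eqref{eq:criterion} holds with \(m=q-2\), and with \(m=q-1\) if \(\lambda>7\).
Both assertions now follow from \eqref{eq:consequence}.

\medskip\noindent\emph{Case 3: \(\lambda>12\).}
Choose \(v\) of maximum degree, so that \(d\ge\lambda\). Let \(s\) be the number of
components \(G_i\) with \(\lambda_1(G_i)\le7\). It suffices to prove
\eqref{eq:criterion} with \(m=1+(s-2)_+\). Indeed, the induction hypothesis and
\eqref{eq:consequence} then give
\[
        \sigma(G)>\bigl(q-s+1+(s-2)_+-(q-2)_+\bigr)\gamma\ge\gamma .
\]

If \(s\le12\), then \(m\le11\), and Lemma~\ref{lem:log-gain}(b) yields
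\[
        \Phi_G(v)\ge1.43\cdot12-3.65=13.51>1.84+1.05\cdot11 .
\]

Now let \(s\ge13\). We must show that \(\Phi_G(v)\ge1.05s+0.79\). Let \(H\) be the
subgraph induced by \(v\) and these \(s\) components, and let \(W\) be the union of
the other components. The function \(M\mapsto\tr\phi(M)\) is convex on symmetric
matrices~\cite{Davis}, and \(A(H)\oplus A(W)\) is the average of \(A(G)\) and a
conjugate of \(A(G)\) by a diagonal sign matrix. Hence
\[
        \tr\phi(A(G))\ge\tr\phi(A(H))+\tr\phi(A(W)).
\]
Since \(G-v\) is the disjoint union of \(H-v\) and \(W\), it follows that
\(\Phi_G(v)\ge\Phi_H(v)\).

The degree of \(v\) in \(H\) is at least \(s\). If \(\lambda_1(H)\le12\), then
Lemma~\ref{lem:log-gain}(b), applied in \(H\), gives
\[
        \Phi_H(v)\ge1.43s-3.65>1.05s+0.79 .
\]
If \(\mu:=\lambda_1(H)>12\), then the set \(E^+\) of \(v\) in \(H\) contains
\([7,\mu]\), because \(\lambda_1(H-v)\le7\). On this interval \(\kappa\ge4\). Also
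\(\mu^2\ge s\), since \(H\) contains a star with \(s\) edges. Therefore
\[
        \Phi_H(v)\ge2(\mu^2-49)>1.3\mu^2\ge1.3s>1.05s+0.79 .
\]
This finishes the induction.
\end{proof}

\subsection{The range \texorpdfstring{$p>4$}{p>4}}

For larger exponents we estimate the path deficit by interpolating between
consecutive even moments.

\begin{lemma}\label{lem:deficit-high}
Let \(p\ge4\), and define
\[
        U(1):=\frac{25}{128}\,2^p-1,
        \qquad
        U(q):=\frac{25}{48}(q-1)2^p-(q-2)3^{p/4}-q\quad(q\ge2).
\]
Then \(U\) is increasing, and \(D(v)\le U(q(v))\).
\end{lemma}

\begin{proof}
Monotonicity follows from \(3^{p/4}\le\frac3{16}2^p\) and \(1\le\frac1{16}2^p\).

Consider a vertex of a path, with spectral-shift set \(E^+\). Paths are bipartite,
so Lemma~\ref{lem:walks}(c) gives
\[
        \int_{E^+}2i\,y^{2i-1}\,dy=\frac{w_{2i}}2\le c\,4^i\qquad(i\ge2),
\]
where \(c=1/2\) in general and \(c=3/16\) for an end vertex. Write
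\(p=2j+2t\), with an integer \(j\ge2\) and \(0\le t<1\). By convexity,
\((y/2)^p\le(1-t)(y/2)^{2j}+t(y/2)^{2j+2}\). Hence
\begin{equation}\label{eq:path-vertex}
\begin{aligned}
        \int_{E^+}py^{p-1}\,dy
        &\le c\,2^p\,p\left(\frac{1-t}{2j}+\frac t{2j+2}\right)\\
        &=c\,2^p\,\frac{(j+t)(j+1-t)}{j(j+1)}
        \le\frac{25}{24}\,c\,2^p .
\end{aligned}
\end{equation}
This proves the lemma for \(q=1\) and \(q=2\).

An end vertex of \(P_b\) with \(b\ge3\) has \(\int_{E^+}4y^3\,dy=w_4/2=3\).
Lemma~\ref{lem:crossing}, with \(f=4y^3\), \(g=py^{p-1}\) and \(r=3^{1/4}\), gives
\(\pi_b-\pi_{b-1}\ge3^{p/4}\). Together with \eqref{eq:path-vertex}, this shows
that, for \(a\ge1\) and \(b\ge3\),
\[
        \pi_{a+b}-\pi_a-\pi_b
        =(\pi_{a+b}-\pi_a-\pi_{b-1})-(\pi_b-\pi_{b-1})
        \le\frac{25}{48}\,2^p-3^{p/4}.
\]
Start from the path on \(1+n_1+n_2\) vertices and attach
\(P_{n_3},\ldots,P_{n_q}\) one at a time. Summing the last inequality proves the
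case \(q\ge3\).
\end{proof}

The case \(j=1\) of part (a) below also follows from the vertex-addition estimate
of Liu and Tang~\cite[Lemma~3.4]{LiuTangApp}, which they derived from the
Clarkson--McCarthy inequality. Inequality \eqref{eq:moment} lets us use longer
walks as well.

\begin{lemma}\label{lem:power-gain}
Let \(v\) be a vertex of degree \(d\ge1\) in a connected graph \(G\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let \(j\ge1\) be an integer and let \(r\ge1\). If \(w_{2j}\ge2r^{2j}\) and
\(p\ge2j+1\), then \(\Gamma(v)\ge r^p-r^2\).
\item If \(v\) lies on a cycle, \(\lambda_1(G)\le R\) and \(p\ge4\), then
\[
        \Gamma(v)\ge d^{p/2}-d+\frac{pd^{p/2-1}-2}{d+R\sqrt d}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take \(Q(y)=y^{2j-1}(y+r)\). Then \(Q(-y)=y^{2j-1}(y-r)\) is negative on
\((0,r)\) and positive on \((r,\infty)\), so \eqref{eq:moment} gives
\[
        \int_{E^+}Q\ge\frac{r^{2j+1}}j+\int_0^rQ(-y)\,dy=\int_0^rQ .
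\]
The ratio
\[
        \frac{y\psi(y)}{Q(y)}=\frac{py^{p-2j}}{y+r}-\frac{2y^{2-2j}}{y+r}
\]
is increasing, and it is positive at \(r\). Lemma~\ref{lem:crossing} now gives (a).

For (b), put \(r=\sqrt d\), so that \(r\le\lambda_1(G)\le R\), and take
\(Q(y)=y(y+r)(y+R)\). Then \(Q(-y)\le0\) on \([0,r]\) and \(Q(-y)\ge0\) on
\([r,R]\). Since \(E^-\subset[0,R]\), inequality \eqref{eq:moment} and
Lemma~\ref{lem:walks}(b) give
\[
        \int_{E^+}Q
        \ge\frac{w_4}4+rRd+\int_0^rQ(-y)\,dy
        =\int_0^rQ+\frac{w_4-2d^2}4
        \ge\int_0^rQ+2 .
\]
As \(p\ge4\), the ratio
\(y\psi(y)/Q(y)=(py^{p-2}-2)/((y+r)(y+R))\) is increasing. Apply
Lemma~\ref{lem:crossing} with \(\theta=\psi(r)/(2r(r+R))\).
\end{proof}

These estimates always provide a vertex whose gain exceeds its deficit.

\begin{proposition}\label{prop:high}
Let \(p>4\), and let \(G\) be a connected graph that contains a cycle. Then some
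vertex \(v\) satisfies \(\Gamma(v)>D(v)\).
\end{proposition}

\begin{proof}
Write \(d=d(v)\). By Lemma~\ref{lem:deficit-high}, it suffices to find either a
vertex with \(\Gamma(v)>U(d)\), or a vertex on a cycle with \(\Gamma(v)>U(d-1)\).
Fix a cycle \(Z\) of \(G\).

\medskip\noindent\emph{Case 1: \(p\ge5\).}
Suppose first that some \(v\in Z\) has degree \(2\). Let
\(j=\lfloor(p-1)/2\rfloor\ge2\), so that \(2j+1\le p<2j+3\le7j/2\). By
Lemma~\ref{lem:walks}(b), we may take \(r=2^{1-1/(2j)}\) in
Lemma~\ref{lem:power-gain}(a). Thus \(\Gamma(v)>2^{p-7/4}-4\), and
\[
        \Gamma(v)-U(1)>\left(2^{-7/4}-\frac{25}{128}\right)2^p-3
        >\frac{32}{10}-3>0 .
\]

Otherwise every vertex of \(Z\) has degree at least \(3\), and any \(v\in Z\) has
\(w_4\ge2d^2+16\) by Lemma~\ref{lem:walks}(a). Apply
Lemma~\ref{lem:power-gain}(a) with \(j=2\) and \(r^4=d^2+8\). Since \(r>2\) and
\(r^2\le d+2\), we get
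\[
        \Gamma(v)\ge\frac{d^2+8}{16}\,2^p-d-2 .
\]
On the other hand, \(U(d-1)\le\frac{25}{48}(d-2)2^p-(d-1)\). As
\(3d^2-25d+74>21\) for all real \(d\), it follows that
\[
        \Gamma(v)-U(d-1)\ge\frac{3d^2-25d+74}{48}\,2^p-3>0 .
\]

\medskip\noindent\emph{Case 2: \(4<p<5\).}
Now \(3^{p/4}>(3/16)^{5/4}\,2^p>0.123\cdot2^p\), so
\[
        U(q)\le\bigl(0.521+0.4(q-2)\bigr)2^p-q\qquad(q\ge2).
\]
For \(d\ge4\), Lemma~\ref{lem:power-gain}(a) with \(j=1\) gives
\[
        \Gamma(v)\ge d^{p/2}-d\ge\frac{d^2}{16}\,2^p-d .
\]
If some vertex has \(d\ge6\), then \(d^2/16>0.521+0.4(d-2)\), and
\(\Gamma(v)>U(d)\). If some vertex on a cycle has \(d\in\{4,5\}\), then
\(\Gamma(v)-U(d-1)\ge0.079\cdot2^p-1>0\).

We may therefore assume that all degrees are at most \(5\), and that vertices on
cycles have degree at most \(3\). Then \(2d(v)-q(v)\le5\) for every \(v\), so
\(\lambda_1(G)\le4\) by Lemma~\ref{lem:radius}. If \(G=Z\), let \(v\) be any vertex
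and put \((d,R,c)=(2,2,\frac{25}{128})\). Otherwise choose \(v\in Z\) of degree
\(3\) and put \((d,R,c)=(3,4,\frac{25}{48})\). In both cases
\(U(d-1)=c\,2^p-(d-1)\). By Lemma~\ref{lem:power-gain}(b), it is enough to prove
\begin{equation}\label{eq:last}
        d^{p/2}-1+\frac{pd^{p/2-1}-2}{d+R\sqrt d}>c\,2^p
        \qquad(4\le p\le5).
\end{equation}
After division by \(d^{p/2}\), the left-hand side is concave in \(p\) and the
right-hand side is convex. So \eqref{eq:last} follows from its values at \(p=4\)
and \(p=5\), which are listed in Appendix~\ref{app:scalar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
For \(2<p\le4\), apply Proposition~\ref{prop:low}. For \(p>4\), we use induction on
\(n\). Paths have surplus \(0\), and all other trees have positive surplus by
\eqref{eq:trees}. If \(G\) contains a cycle, choose \(v\) as in
Proposition~\ref{prop:high}. The components of \(G-v\) have non-negative surplus by
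induction, so \eqref{eq:deletion} gives \(\sigma(G)>0\).
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\subsection{Consequences}

Both sides of the inequality in Theorem~\ref{thm:excess} agree at \(p=2\), so it
can be differentiated there.

\begin{corollary}\label{cor:log}
Every connected graph \(G\) on \(n\) vertices satisfies
\[
        \sum_{\lambda_i(G)>0}\lambda_i(G)^2\log\lambda_i(G)
        \ge
        \sum_{\lambda_i(P_n)>0}\lambda_i(P_n)^2\log\lambda_i(P_n).
\]
\end{corollary}

\begin{proof}
Divide the inequality \(\sigma(G)\ge0\) by \(p-2\), and let \(p\downarrow2\).
\end{proof}

We also recover the line-graph inequality of Liu and
Tang~\cite[Theorem~3.18]{LiuTangApp}, now with its equality case.

\begin{corollary}\label{cor:line}
Let \(G\) be a connected graph with \(m\ge1\) edges and line graph
\(\mathcal L(G)\). Then \(\cE_p^+(\mathcal L(G))\ge\cE_p^+(P_m)\) for every
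\(p\ge2\). For \(p>2\), equality holds if and only if \(G\cong P_{m+1}\).
\end{corollary}

\begin{proof}
The graph \(\mathcal L(G)\) is connected and has \(m\) vertices. It is a path
exactly when \(G\) has no cycle and no vertex of degree at least \(3\). Apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:excess}, any improvement of Theorem~\ref{thm:square} for a
class of graphs carries over to all larger exponents. For example, Akbari, Hu and
Liu~\cite{AkbariHuLiu} proved that \(\cE_2^+(G)\ge n\) if \(G\) is connected, has
minimum degree at least two, and is not a cycle. Such graphs therefore satisfy
\(\cE_p^+(G)>\cE_p^+(P_n)+1\) for every \(p>2\). The term \(\cE_2^+(G)-(n-1)\) in
Theorem~\ref{thm:excess} cannot be multiplied by a constant larger than \(1\) that
is independent of \(p\), as one sees by taking \(G=C_3\) and letting
\(p\downarrow2\).
\end{remark}

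\begin{remark}
For \(0<p\le2\), the minimum of \(\cE_p^+\) over connected graphs of order \(n\) is
\((n-1)^{p/2}\), and the star attains it~\cite[Corollary~4.4]{LiuTangZhang}. With
Theorem~\ref{thm:main}, the minimum is now known for every \(p>0\). For line
graphs, \cite[Theorem~3.17]{LiuTangApp} gives the finer statement that the path
minimizes \(\sum_i(\lambda_i-t)_+^2\) for each \(t\ge0\). We do not prove this
thresholded comparison for general connected graphs.
\end{remark}

\appendix

\section{Scalar checks}
\label{app:scalar}

The numerical inequalities above can be checked by hand. To six decimal places,
\[
\begin{gathered}
        \log2=0.693147,\qquad \log3=1.098612,\qquad \tfrac1{2e}=0.183940,\\
        \log\tfrac{11}2=1.704748,\qquad
        \log\tfrac{12}5=0.875469,\qquad \log12=2.484907 .
\end{gathered}
\]
In \eqref{eq:concave}, the upper bound is less than \(0.165+0.111-0.402\).

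In Lemma~\ref{lem:log-gain}(a), condition \eqref{eq:endpoint} follows from
\begin{equation}\label{eq:num-a}
\begin{gathered}
        \frac{1+\log2}{2\sqrt2}\left(\frac{11}2+\sqrt2\right)<4.14,
        \qquad
        \frac{1+\log3}{2\sqrt3}\left(\frac{11}2+\sqrt3\right)<4.39,\\
        \kappa(11/2)>4.40 .
\end{gathered}
\end{equation}

In Lemma~\ref{lem:log-gain}(b), we have \(\theta=2.4\,\kappa(2.4)/18.36\), so that
\(0.3595<\theta<0.3597\). Hence
\begin{equation}\label{eq:num-b}
        Q(12)=195\,\theta<70.2<71.6<12\,\kappa(12).
\end{equation}
Moreover, \(\int_0^{2.4}Q=23.328\,\theta\) and \(\phi(2.4)>5.226\), which give
\begin{equation}\label{eq:num-c}
\begin{gathered}
        4\theta>1.438,\\
        \frac{4\theta}3+\int_0^{2.4}Q-\phi(2.4)
        <24.662\cdot0.3597-5.226<3.65 .
\end{gathered}
\end{equation}

Proposition~\ref{prop:low} uses
\[
        \phi(\sqrt3)=\tfrac32\log3+\tfrac1{2e}<1.832,
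        \qquad
        \tfrac12\kappa(\sqrt3)=\tfrac12(1+\log3)<1.0494 .
\]
Proposition~\ref{prop:high} uses \(2^{-7/4}>0.297\), \(25/128<0.196\) and
\((3/16)^{5/4}>0.123\), together with the following bounds for the two sides of
\eqref{eq:last}:
\[
\begin{array}{c|c|c|c}
        (d,R,c)&p&\text{left-hand side}&\text{right-hand side}\\ \hline
        (2,2,25/128)&4&>4.24&=3.125\\
        (2,2,25/128)&5&>7.17&=6.25\\
        (3,4,25/48)&4&>9.00&<8.34\\
        (3,4,25/48)&5&>16.99&<16.67
\end{array}
\]

\end{document}
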